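# The Structure Groups of Stably Free Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be the universal module with $P\oplus R^m\cong R^n$, of rank $r=n-m\ge2$, over an arbitrary field. We prove that the structure group of $P$ reduces to a smooth connected subgroup of $\mathrm{GL}_r$ not containing $\mathrm{SL}_r$ if and only if $m=1$ and $n$ is even. In all other cases $P$ is, in particular, indecomposable. The main tool is an integrality theorem which relates the $K$-theory of a Stiefel variety to the degrees of a Weyl group.

## 1. Introduction

The Stiefel variety $\mathrm{GL}_n/\mathrm{GL}_r$ carries a stably free module $P(n,m)$ of rank $r=n-m$, from which every other module of the same type is pulled back. Our main result is theorem 12. It says that, unless $m=1$ and $n$ is even, $P(n,m)$ has no structure defined by a smooth connected group beyond a trivialization of its determinant. It rests on theorem 6, which gives an arithmetic obstruction for each connected reductive group. One consequence, theorem 7, extends the converse of Suslin's factorial theorem from the trivial group to these groups.

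Raynaud [Ray68] asked when $P(n,m)$ has a *free* summand, and found obstructions in étale cohomology. Williams [Wil12] computed the motivic cohomology of Stiefel varieties, noted that her argument can be run there, and raised the difficulty of passing to other cohomology theories. Her question has since been answered for $m=1$ over algebraically closed fields of characteristic $0$ by Gant and Williams [GW25]. For $m\ge2$ it was answered in characteristic $0$ by the topological work of Suter [Sut70], and over any field by Gant [Gan25], who leaves open summands of rank one when $r\equiv1\pmod{24}$. Arbitrary structure groups have been studied for bundles over spheres, the topological counterpart of $m=1$, by Leonard [Leo71] and by Čadek and Crabb [CC06]. The case $m=1$ of theorem 12 in characteristic $0$ follows from Leonard's work. Here we treat all $m$, all smooth connected groups and all characteristics together.

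We first give a version of Williams's comparison with projective space for representation rings, proposition 1. Every vector bundle on the Stiefel variety is stably free, so a representation of a group $H$ gives an invertible matrix on the total space of any $H$-torsor. This is a relative form of the $\beta$-construction of [Hod67]. Comparing these matrices with those coming from $\mathrm{GL}_n$ gives theorem 6. That theorem and a count of weights exclude everything but a summand of rank one. This last case is excluded in proposition 10 by an algebraic form of the classical passage from vector products to multiplications on spheres [Eck43], followed by the argument of Adams and Atiyah [AA66].

When $m=1$ and $n$ is even we obtain necessary conditions on the group, but not a complete list. We prove nothing about the conjectures of Buchsbaum–Eisenbud–Horrocks and Carlsson, which motivate the related paper [Wil09].

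## 2. Preliminaries

We fix a field $k$ of characteristic exponent $p$, and integers $m\ge1$, $r\ge2$ and $n=m+r$. Until theorem 12, $k$ is algebraically closed.

Let $X=X(n,m)$ be the affine variety of pairs $(A,B)$ of an $m\times n$ and an $n\times m$ matrix with $AB=I_m$. It is the quotient $\kappa:\mathrm{GL}_n\to\mathrm{GL}_n/\mathrm{GL}_r$, and $P=P(n,m)=\ker A$ is the vector bundle associated with the torsor $\kappa$. Given $\rho:H\to\mathrm{GL}_r$, an *$H$-structure* on a vector bundle of rank $r$ is an $H$-torsor to which the bundle is associated through $\rho$. Torsors need not be Zariski-locally trivial.

The variety $X$ is an affine-space bundle over the variety of matrices of rank $m$, whose complement in $\mathbb A^{nm}$ has codimension $r+1\ge3$. Therefore
$$K_0(X)=\mathbb Z,\qquad \operatorname{Pic}X=0,\qquad H^1_{\text{ét}}(X,\mathbb Z/N)=H^2_{\text{ét}}(X,\mathbb Z/N)=0$$
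for $N$ prime to $p$. As $X$ is affine, every vector bundle on it is stably free.

We use the following standard results.

**Representation rings.** For a connected reductive group $H$, let $I_H\subset R(H)$ be the augmentation ideal and put $L(H)=I_H/I_H^2$. The space $L(H)_{\mathbb Q}$ is a sum of subspaces of *weight* $d$, on which the Adams operation $\psi^c$ acts by $c^d$. The weights that occur are the degrees of the basic invariants of the Weyl group, which we call the *degrees* of $H$. Restriction to the derived group is an isomorphism in weights $\ge2$. The largest degree, $h(H)$, is the largest Coxeter number of a simple factor, and we put $h(H)=1$ if there is none. If the derived group is simply connected, then $R(H)$ is a polynomial ring over a Laurent polynomial ring, so $L(H)$ is torsion-free.

**Cohomology.** Write $H^*$ for étale cohomology with $\mathbb Q_\ell$-coefficients, $\ell\ne p$. For connected reductive $H$, the ring $H^*(BH)$ is generated by Chern classes of representations. The suspension $\sigma:H^{2d}(BH)\to H^{2d-1}(H)$ is natural and kills decomposables. Its image consists of primitive classes and generates $H^*(H)$. The ring $H^*(\mathrm{GL}_n)$ is exterior on the classes $y_d=\sigma(c_d)$. The map $\kappa^*$ is injective, and for $r<d\le n$ there is a class $\bar y_d$ with $\kappa^*\bar y_d=y_d$. See [Bor53], [Del77, §8] and [Ray68].

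**$K$-theory.** A representation $V$ of $H$ is an invertible matrix over $k[H]$, so it has a class $\beta(V)\in K_1(H)$. This induces a homomorphism $\beta:L(H)\to K_1(H)$. By [Lev93], $K_0(\mathrm{SL}_n)=\mathbb Z$, and $K_1(\mathrm{SL}_n)$ is generated by $k^\times$ and the classes $\beta(\Lambda^i)$ of the exterior powers. Since $\mathrm{GL}_n\cong\mathrm{SL}_n\times\mathbb G_m$ as a variety, it follows that
$$K_1(\mathrm{GL}_n)=k^\times+\beta(L(\mathrm{GL}_n)).\tag{1}$$

**James numbers.** Put $\lambda=\log(1+x)$. The integer $b_j$ is defined by its valuations at primes $q$:
$$v_q(b_j)=\max\{s+v_q(s):1\le s\le (j-1)/(q-1)\},$$
taken to be $0$ if $q>j$. Thus $b_2=2$, $b_3=24$ and $b_j\mid b_{j+1}$. By [AT60], the series $(\lambda/x)^N$ is $q$-integral modulo $x^j$ if and only if $v_q(N)\ge v_q(b_j)$.

## 3. The Comparison Map

The map $\mathbb G_m\wedge\mathbb P^{n-1}_+\to\mathrm{GL}_n$ of [Wil12] scales a line and fixes a complement. We apply the same construction to representations. Identify $K_0(\mathbb P^{n-1})$ with $\mathbb Z[x]/(x^n)$, where $1+x$ is the class of the tautological line bundle $\mathcal L$. Let $E$ be the standard representation of $\mathrm{GL}_n$.

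**Proposition 1.** *There is an isomorphism $\delta:L(\mathrm{GL}_n)\to\mathbb Z[x]/(x^n)$ under which the weight-$d$ subspace is spanned by $\lambda^{d-1}$. It satisfies*
$$\delta(E-n)=e^\lambda,\qquad\delta(E^*-n)=-e^{-\lambda},\qquad\delta(\det-1)=1.$$

*Proof.* Let $\mathbb G_m$ act trivially on $\mathbb P^{n-1}$, and let $t$ be its standard character. The equivariant bundle $t\mathcal L\oplus\mathcal O^n/\mathcal L$ defines a map of $\lambda$-rings
$$\phi:R(\mathrm{GL}_n)\to(\mathbb Z[x]/(x^n))[t^{\pm1}].$$
At $t=1$ this is the augmentation. Hence $\delta=\partial_t\phi|_{t=1}$ vanishes on $I^2$, and the three stated values are immediate.

The group $L(\mathrm{GL}_n)$ is free on the classes $\gamma^j=\gamma^j(E-n)$, $1\le j\le n$, and
$$\sum_j\phi(\gamma^j)s^j=\frac{1+s(t(1+x)-1)}{1+sx}.$$
Differentiation gives $\delta(\gamma^j)=(1+x)(-x)^{j-1}$, and these elements form a basis.

Finally $\psi^ct=t^c$, so $\delta\psi^c=c\,\psi^c\delta$. Since $\psi^c\lambda=c\lambda$, the element $\lambda^{d-1}$ has weight $d$. ∎

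From now on we write $L=\mathbb Z[x]/(x^n)$ for $L(\mathrm{GL}_n)$, and we expand its elements as
$$\xi=\sum_{d=1}^n\xi_d\lambda^{d-1},\qquad\xi_d\in\mathbb Q.$$

The classes $y_d$ are primitive and compatible with stabilization. For an affine variety $Y$, the rule $g\mapsto g^*y_d$ therefore defines a natural homomorphism $\chi_d:K_1(Y)\to H^{2d-1}(Y)$. It vanishes on $k^\times$.

**Proposition 2.** *For $\xi\in L$ we have $\chi_d(\beta\xi)=(d-1)!\,\xi_d\,y_d$.*

*Proof.* For a representation $V$, naturality gives
$$\chi_d(\beta V)=\sigma(c_dV)=(-1)^{d-1}(d-1)!\,\sigma(\mathrm{ch}_dV).$$
So $\chi_d\beta$ takes values in $\mathbb Q_\ell\, y_d$ and kills all weights other than $d$. It is therefore a constant multiple of $\xi\mapsto\xi_dy_d$. To find the constant, take $\xi=e^\lambda$, for which $\chi_d(\beta\xi)=y_d$. ∎

**Proposition 3.** *For each $w\in K_1(X)$ there is $\nu\in L$ such that $\nu_d=0$ for $d\le r$, and $\chi_d(w)=(d-1)!\,\nu_d\,\bar y_d$ for $r<d\le n$.*

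*Proof.* By (1), $\kappa^*w$ differs from some $\beta\nu$ by a constant. The restriction of $\kappa^*w$ to the fibre $\mathrm{GL}_r$ is constant, while $y_1,\dots,y_r$ are nonzero there. By proposition 2, $\nu_d=0$ for $d\le r$. The other assertion follows from proposition 2 and the injectivity of $\kappa^*$ on cohomology. ∎

## 4. Torsors over Stiefel Varieties

Let $H$ be connected reductive and let $\pi:T\to X$ be an $H$-torsor. The variety $T$ is affine.

For a representation $V$ of $H$, let $V_T$ be the associated bundle on $X$. After adding a trivial representation to $V$, we may choose a basis of $V_T$. The tautological isomorphism $V\otimes\mathcal O_T\to\pi^*V_T$ is then an invertible matrix over $k[T]$. Its class
$$\theta(V)\in K_1(T)/\pi^*K_1(X)$$
is independent of the choices: two bases differ by a matrix over $k[X]$, and a further trivial summand adds an identity block.

**Proposition 4.** *The classes $\theta(V)$ define a homomorphism $\theta:L(H)\to K_1(T)/\pi^*K_1(X)$.*

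*Proof.* An exact sequence of representations gives a split exact sequence of bundles on $X$. In adapted bases the matrix is block triangular. So $\theta$ is additive, and it vanishes on trivial representations.

If $V_T$ and $W_T$ are free, the matrix of $V\otimes W$ is the tensor product of the two matrices. Hence
$$\theta(V\otimes W)=\dim W\cdot\theta(V)+\dim V\cdot\theta(W).$$
By additivity this holds for all $V$ and $W$, so $\theta$ kills $I_H^2$. ∎

**Proposition 5.** *The map $\pi^*:H^*(X)\to H^*(T)$ is injective.*

*Proof.* Identify a fibre of $\pi$ with $H$. On this fibre the matrix defining $\theta(V)$ is the representation $V$ multiplied by a constant matrix. Applying $\chi_d$, we see that every class $\sigma(c_dV)$ extends to $T$. These classes generate $H^*(H)$. Since $\pi$ is étale-locally a product and $X$ is connected, the Leray–Hirsch theorem applies. ∎

## 5. The Integrality Theorem

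A homomorphism $\rho:H\to\mathrm{GL}_r\subset\mathrm{GL}_n$ induces a map $L\to L(H)$. Call $\xi\in L$ *null for $H$* if its image in $L(H)_{\mathbb Q}$ is zero. Weights greater than $r$ already vanish on $\mathrm{GL}_r$. So $\xi$ is null whenever $\xi_d=0$ for every degree $d\le r$ of $H$.

**Theorem 6.** *Let $f:X\to X$ be a morphism with $f^*\bar y_d=a_d\bar y_d$, $a_d\in\mathbb Z$, for $r<d\le n$. Suppose that $f^*P$ has an $H$-structure, with $H$ connected reductive. If $\xi\in L$ is null for $H$, then*
$$\sum_{d=r+1}^na_d\,\xi_d\,\lambda^{d-1}$$
*lies in $L[1/p]$. It lies in $L$ if the derived group of $H$ is simply connected.*

*Proof.* The structure gives an $H$-torsor $\pi:T\to X$ and an equivariant map $j:T\to\mathrm{GL}_n$ with $\kappa j=f\pi$. If $V$ is a representation of $\mathrm{GL}_n$, then $(t,v)\mapsto j(t)v$ trivializes $V_T$. Thus $\theta(V|_H)$ is represented by $j^*\beta(V)$.

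Suppose first that $\xi$ maps to zero in $L(H)$ itself. By proposition 4, $j^*\beta\xi=\pi^*w$ for some $w\in K_1(X)$. Take $\nu$ as in proposition 3, and apply $\chi_d$ with $d>r$. By proposition 2,
$$(d-1)!\,\xi_d\,a_d\,\pi^*\bar y_d=(d-1)!\,\nu_d\,\pi^*\bar y_d.$$
Proposition 5 gives $a_d\xi_d=\nu_d$. The sum in the statement is therefore $\nu$, which lies in $L$. This proves the last assertion, because in that case $L(H)$ is torsion-free.

In general, choose a central isogeny $\tilde H\to H$, where $\tilde H$ is the product of a simply connected group and a torus. Write its kernel as $C\times C'$, where the order $c$ of $C$ is a power of $p$ and the order of $C'$ is prime to $p$. Since $H^2_{\text{ét}}(X,C')=0$, the torsor $T$ lifts to $H_1=\tilde H/C$.

Let $\Lambda$ be the kernel of $L\to L(\tilde H)$. It contains all null elements. Multiplication by $c$ takes weights of $\tilde H$ to weights of $H_1$, so $\psi^c$ maps $I_{\tilde H}^2$ into $I_{H_1}^2$. Hence $\psi^c\Lambda$ maps to zero in $L(H_1)$, and the first part of the proof applies to its elements. The determinant of $\psi^c$ on $\Lambda$ is a power of $c$, so $(\psi^c\Lambda)[1/p]=\Lambda[1/p]$. ∎

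For $m=1$ the theorem has a simple form. Write $A=(x_1,\dots,x_n)$.

**Theorem 7.** *Let $e_1,\dots,e_n$ be positive integers with product $a$. Suppose that the kernel of the row $(x_1^{e_1},\dots,x_n^{e_n})$ on $X(n,1)$ has an $H$-structure, with $H$ connected reductive. Suppose also that $p=1$ or that the derived group of $H$ is simply connected. Then there are rational numbers $c_d$, indexed by the degrees $d<n$ of $H$, such that*
$$\frac{a}{(n-1)!}\,z^{n-1}+\sum_dc_d\,z^{d-1}$$
*is an integer for every integer $z$.*

*Proof.* The row is unimodular, so its kernel is $f^*P$ for some $f:X\to X$ covering the power map of $\mathbb A^n\setminus0$. The group $H^{2n-1}(X)\cong H^{2n}_{\{0\}}(\mathbb A^n)$ is spanned by the product of the classes of the divisors $x_i=0$. So $f^*\bar y_n=a\bar y_n$.

The equations $\xi_d=0$, for $d<n$ a degree of $H$, define a direct summand of $L$. By theorem 6, the functional $\xi\mapsto a\xi_n$ is integral on this summand. Extend it to a homomorphism $L\to\mathbb Z$. The extension differs from $a\xi_n$ by a rational combination of those $\xi_d$. Evaluate it at $(1+x)^z=e^{z\lambda}$. ∎

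For $H=1$ this says that a free kernel forces $(n-1)!\mid a$. That is the known converse to Suslin's theorem [Sus77], which goes back to [ST75].

We now take $f$ to be the identity.

**Proposition 8.** *Suppose that $P$ has an $H$-structure, with $H$ connected reductive, and put $h=h(H)$. Let $q$ be a prime, and assume that $q\ne p$ or that the derived group of $H$ is simply connected.*

1. *If $h\le r-1$, then $v_q(r+1)\ge v_q(b_{r+1-h})$.*
2. *If $m\ge2$ and $q\in\{2,3\}$, then $h\ge r-1$.*
3. *If $r\ge3$, and either $m\ge2$ or $r$ is even, then the restriction of $\rho$ to the derived group is not self-dual.*

*Proof.* For null $\xi$, the element $\sum_{d>r}\xi_d\lambda^{d-1}$ is $q$-integral by theorem 6. Its coefficient of $x^r$ is $\xi_{r+1}$.

(1) For $h\le i\le r$ the element $x^i$ is null. Its coefficient of $\lambda^r$ is
$$\operatorname{Res}\frac{x^i\,d\lambda}{\lambda^{r+1}}=\operatorname{Res}\frac{x^i\,dx}{\lambda^{r+1}(1+x)},$$
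which is the coefficient of $x^{r-i}$ in $(\lambda/x)^{-(r+1)}(1+x)^{-1}$. Hence $(\lambda/x)^{r+1}$ is $q$-integral modulo $x^{r+1-h}$, and the theorem of Atiyah and Todd applies.

(2) Suppose $h\le r-2$. Then $x^{r-1}$ is null, so $x^{r-1}-\lambda^{r-1}$ is $q$-integral modulo $x^n$. Thus $(\lambda/x)^{r-1}$ is $q$-integral modulo $x^3$, and $v_q(r-1)\ge v_q(24)$. By (1) also $v_q(r+1)\ge v_q(24)$. This is impossible, as neither $8$ nor $3$ divides $2$.

(3) Suppose the restriction is self-dual. By proposition 1, the virtual representation $E-E^*-2(\det-1)$ corresponds to
$$\xi=e^\lambda+e^{-\lambda}-2.$$
This vanishes on the derived group and has no component of weight $1$, so it is null. Let $s$ be whichever of $r$ and $r+1$ is even. The hypotheses give $4\le s<n$. The element $\sum_{d>r}\xi_d\lambda^{d-1}$ begins with $2x^s/s!$. The denominator is divisible by $6$, so this element is not in $L[1/p]$, contrary to theorem 6. ∎

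## 6. Summands of Rank One

Proposition 8 does not exclude a summand of rank one. To do so we work in the $\mathbb A^1$-homotopy category of [MV99]. There $K_0$ is representable, together with its products and $\lambda$-operations [Rio10].

**Lemma 9.** *Let $S=\mathbb A^N\setminus0$ and $e\in S(k)$. Suppose there is a map $\mu:S\times S\to S$ in the homotopy category which restricts to the identity on $S\times e$ and on $e\times S$. Then $N\in\{1,2,4\}$.*

*Proof.* We follow [AA66]. Represent $\mu$ by a map to a fibrant model of $S$. Form the Hopf construction
$$S*S=(S\times CS)\cup(CS\times S)\longrightarrow\Sigma S=C_+\cup C_-,$$
where $CS$ and $C_\pm$ are simplicial cones. Let $D$ be obtained by attaching $CS\times CS$ along this map. Then $\Sigma S\simeq S^{2N,N}$ and $D/\Sigma S\simeq S^{4N,2N}$.

We have $K_{-1}(k)=0$, and $K_1(k)$ is divisible, so it has no nonzero map to $\mathbb Z$. The long exact sequence therefore shows that $\tilde K_0(D)$ is free on a lift $\alpha$ of the generator of $\tilde K_0(\Sigma S)$ and the image $\omega$ of the generator of $K_0(D,\Sigma S)$.

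Lift $\alpha$ to $K_0(D,C_+)$. Its pull-back to
$$K_0(CS\times CS,\,S\times CS)\cong K_0(CS\times e,\,S\times e)$$
is a generator, because $\mu$ is an equivalence on $S\times e$. The same holds for $C_-$ with the factors exchanged. The external product of the two generators is a generator, so $\alpha^2=\pm\omega$.

Now write $\psi^2\alpha=2^N\alpha+s\omega$ and $\psi^3\alpha=3^N\alpha+s'\omega$. Here $s$ is odd, since $\psi^2\alpha\equiv\alpha^2$ modulo $2$. The two operations commute and $\psi^c\omega=c^{2N}\omega$, so
$$3^N(3^N-1)s=2^N(2^N-1)s'.$$
Thus $2^N\mid3^N-1$, which forces $N\in\{1,2,4\}$. ∎

**Proposition 10.** *If $m\ge2$, then $P(n,m)$ has no direct summand of rank one.*

*Proof.* The bundle $P(r+2,2)$ is a pull-back of $P(n,m)$, so we may assume $m=2$. Write $X_i=X(n,i)$. Let $u$ and $v$ be the columns of $B$ on $X_2$, and let $X_2\to X_1$ retain $u$ and the corresponding row of $A$. Then $v$ makes $X_2$ an affine-space bundle over the complement of the zero section of $P(n,1)$.

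A summand of rank one is free, since $\operatorname{Pic}X_2=0$. A generator gives a map $w:X_2\to P(n,1)$ over $X_1$, with $v$ and $w$ everywhere independent. Write $\mathbb A^{n+1}=ke\oplus\mathbb A^n$ and $S=\mathbb A^{n+1}\setminus0$. We shall construct a multiplication on $S$.

Let $I\subset\mathbb A^2\setminus0$ be the union, as presheaves, of the lines $t_1=1$ and $t_2=1$. For a diagram $Y_1\leftarrow Y\to Y_2$, let $\operatorname{Cyl}(Y_1\leftarrow Y\to Y_2)$ be $Y\times I$ with $Y_1$ attached at $t=(1,0)$ and $Y_2$ at $t=(0,1)$. It is the union of two mapping cylinders along $Y$, and is a homotopy push-out. Put
$$M=\operatorname{Cyl}(\mathrm{SL}_2\times X_1\leftarrow\mathrm{SL}_2\times X_2\to X_2).$$
Define $\Phi:M\times(\mathbb A^2\setminus0)\to S$ by
$$\Phi\big((g,y,t),(a,b)\big)=t_1\,\begin{pmatrix}e&u\end{pmatrix}\,g\begin{pmatrix}a\\b\end{pmatrix}+t_2\,(av+bw),$$
where $u$, $v$ and $w$ are evaluated at $y$. The two terms lie in the complementary subbundles $\langle e,u\rangle$ and $P(n,1)$, so the sum is nowhere zero. The formula respects both attachments. Put $\varphi=\Phi(-,(1,0))$.

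The map $(\mathrm{pr},\varphi):M\to X_1\times S$ is an $\mathbb A^1$-equivalence. To see this, cover the target by the open sets $U_1$ and $U_2$ on which the components in $\langle e,u\rangle$ and in $P(n,1)$, respectively, are nonzero. The two mapping cylinders retract to $\mathrm{SL}_2\times X_1$ and $X_2$, and map by equivalences to $U_1$ and $U_2$. Their intersection $\mathrm{SL}_2\times X_2$ maps by an equivalence to $U_1\cap U_2$.

The same argument shows that
$$J=\operatorname{Cyl}(\mathbb G_m\leftarrow\mathbb G_m\times X_1\to X_1)\longrightarrow S,\qquad(a,y,t)\mapsto t_1ae+t_2u,$$
is an equivalence. Now put
$$Z=\operatorname{Cyl}(\mathbb G_m\times S\xleftarrow{1\times\varphi}\mathbb G_m\times M\to M).$$
The two equivalences give an equivalence $(p_1,p_2):Z\to J\times S\to S\times S$. Define $\mu:Z\to S$ by
$$\mu(a,z,t)=\Phi\big(z,(t_1a,t_2)\big),$$
and by scalar multiplication on $\mathbb G_m\times S$. These agree because $\Phi(z,(a,0))=a\varphi(z)$.

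On $\{1\}\times S\subset Z$ we have $p_1=e$ and $\mu=p_2=\mathrm{id}$. On $\{1\}\times X_1\subset M$ we have $\Phi(-,(a,b))=ae+bu$ and $\varphi=e$. This inclusion therefore induces a map $J\to Z$, on which $p_2=e$ and $\mu=p_1$ is the equivalence $J\to S$.

Thus $\mu\circ(p_1,p_2)^{-1}$ satisfies the hypothesis of lemma 9, with $N=n+1\ge5$. This is a contradiction. ∎

## 7. The Structure Groups

**Lemma 11.** *Let $H\subset\mathrm{GL}(V)$, $\dim V=r$, be connected reductive and irreducible, and suppose it does not contain $\mathrm{SL}(V)$. Then $h(H)\ge2$ and $r\ge3$. Moreover, either $V$ is self-dual as a representation of the derived group, or $2h(H)\le r$.*

*Proof.* The group $H$ is not a torus, and $\mathrm{SL}_2$ has no proper nontrivial connected semisimple subgroup. This gives the first assertion.

Let $G$ be a simple factor with Coxeter number $h=h(H)$, and suppose $r<2h$. The least size of the Weyl orbit of a nonzero weight is as follows.

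| Type | $A_l$ | $B_l,C_l$ | $D_l$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| Least orbit | $l+1$ | $2l$ | $2l$ | $6$ | $24$ | $27$ | $56$ | $240$ |
| $h$ | $l+1$ | $2l$ | $2l-2$ | $6$ | $12$ | $12$ | $18$ | $30$ |

The restriction of $V$ to $G$ is a sum of copies of one nontrivial irreducible representation. That representation has dimension at least $h>r/2$. So $G$ is irreducible on $V$, and by Schur's lemma it is the whole derived group.

Suppose $V$ is not self-dual for $G$. Then $G$ has type $E_6$, or $D_l$ with $l\ge5$ odd, or $A_{h-1}$ with $h\ge3$.

Type $E_6$ is excluded by the table. In type $D_l$ the highest weight involves a half-spin fundamental weight. Its orbit then has at least $2^{l-1}\ge2h$ elements, which is too many.

In type $A_{h-1}$ the orbit sizes are multinomial coefficients. A nonzero orbit of size less than $2h$ has size $h$, apart from the multiples of the middle fundamental weight of $A_3$, which are self-dual. So the nonzero weights of $V$ form one orbit of size $h$, with multiplicity one. A nonzero multiple of a root has $h(h-1)\ge2h$ conjugates and is not a weight. The zero weight space is therefore fixed by all root subgroups, and must vanish. Hence $r=h$, and $G=\mathrm{SL}(V)$ by dimension, which is a contradiction. ∎

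We can now prove the main theorem.

**Theorem 12.** *Let $k$ be any field, let $m\ge1$, and let $r=n-m\ge2$. The following are equivalent.*

1. *The module $P(n,m)$ has an $H$-structure for some smooth connected closed subgroup $H\subset\mathrm{GL}_r$ which does not contain $\mathrm{SL}_r$.*
2. *$m=1$ and $n$ is even.*

*Proof.* If (2) holds, then $(-x_2,x_1,\dots,-x_n,x_{n-1})$ is a unimodular element of $\ker A$. So we may take $H=\mathrm{GL}_1\times\mathrm{GL}_{r-1}$.

Suppose that (1) holds and (2) fails, so that either $m\ge2$, or $m=1$ and $r$ is even. We may assume that $k$ is algebraically closed.

*Suppose $H$ is reducible.* Then $P$ has a proper nonzero subbundle, which is a direct summand since $X$ is affine. We may replace $H$ by $\mathrm{GL}_i\times\mathrm{GL}_{r-i}$ with $1\le i\le r/2$. This group has $h=r-i$, and proposition 8 applies to it at every prime. By part (1), $r$ is odd, so $m\ge2$. By part (2), $i=1$. This contradicts proposition 10.

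*Suppose $H$ is irreducible.* Then it is reductive. By lemma 11 and proposition 8(3), we have $2\le h\le r/2$. In particular $r\ge4$ and $h\le r-2$. One of the primes $2$ and $3$ differs from $p$, so proposition 8(2) excludes $m\ge2$. Thus $r$ is even.

If $p\ne2$, proposition 8(1) with $q=2$ shows that $r$ is odd, a contradiction. If $p=2$, we apply it with $q=3$ and $q=5$. Since $r-h\ge r/2$, it gives
$$3^{\lfloor r/4\rfloor}\,5^{\lfloor r/8\rfloor}\ \Big|\ r+1.$$
This is false for $r=4$ and $r=6$, and for $r\ge8$ the left side exceeds the right. ∎

In characteristic $0$ the variety $X$ is geometrically simply connected, so the theorem holds for all closed subgroups. In positive characteristic smoothness cannot be dropped. For example, in characteristic $2$ the Frobenius pull-back of $P(3,1)$ is free by [Sus77], so $P(3,1)$ reduces to the Frobenius kernel of $\mathrm{GL}_2$.

**Corollary 12.1.** *Let $k$ be any field.*

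1. *If $m\ge2$, then $P(n,m)$ is indecomposable.*
2. *If $P(n,1)$ has a direct summand of rank $i$, with $1\le i\le(n-1)/2$, then $b_{i+1}\mid n$. If $k$ is algebraically closed of characteristic $0$, it then has a free summand of rank $i$.*
3. *No $P(n,m)$ is a tensor product of two projective modules of rank at least $2$.*
4. *Suppose $r\ge3$, and either $m\ge2$ or $n$ is odd. Then $P(n,m)$ carries no nonsingular alternating form. If $p\ne2$, it carries no nonsingular symmetric form.*

*Proof.* We may assume that $k$ is algebraically closed. Assertion (1) is a case of theorem 12.

For (2), apply proposition 8(1) to $\mathrm{GL}_i\times\mathrm{GL}_{r-i}$. The second sentence follows from the theorem of [GW25]: over such a field, $P(n,1)$ has a free summand of rank $i$ whenever $b_{i+1}\mid n$.

For (3), apply proposition 8(1) to the tensor product representation of $\mathrm{GL}_a\times\mathrm{GL}_b$, where $ab=r$. Here $r-h\ge r/2$, so $2^{\lceil r/2\rceil}$ divides $r+1$. This is impossible for $r\ge4$.

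For (4), apply theorem 12 to $\mathrm{Sp}_r$ and to $\mathrm{SO}_r$. When $p\ne2$, an $\mathrm O_r$-torsor on $X$ reduces to $\mathrm{SO}_r$, because $H^1_{\text{ét}}(X,\mathbb Z/2)=0$. ∎
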